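\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}
\title{Contracting $\overline{M}_{3,1}$ and $\overline{M}_{4,1}$ by Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jensen's theorem that $\Mbar_{3,1}$ and $\Mbar_{4,1}$ each admit a birational contraction that contracts a pointed Brill-Noether divisor. A normal form for the equation of the curve at the marked point takes the place of variation of GIT. The targets are explicit: a weighted projective space in genus 3, and the quotient of one by an involution in genus 4.
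\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the birational geometry of $\Mbar_g$ comes from divisors of curves with unexpected linear series. Harris, Mumford and Eisenbud used such divisors to show that $\Mbar_g$ has general type once $g \geq 24$ \cite{HM} \cite{EH}. The Slope Conjecture predicted that the Brill-Noether divisors occupy an extreme position in the closed effective cone $\overline{NE}^1(\Mbar_g)$. The conjecture fails in general \cite{FP}, but in low genus one can often prove that a divisor is extremal by finding a birational model in which it is contracted.

We are concerned with the corresponding divisors for curves with one marked point (see \cite{Logan} \cite{Jensen}).

\begin{definition}
Fix integers $0 \leq a_0 < \cdots < a_r \leq d$ such that
$$(r+1)(g-d+r) + \sum_{i=0}^r (a_i - i) = g+1.$$
The \textbf{pointed Brill-Noether divisor} $BN^r_{d,(a_0,\ldots,a_r)} \subset \Mbar_{g,1}$ is the closure of the set of smooth pointed curves $(C,p)$ on which some $g^r_d$ has vanishing orders $a_0, \ldots, a_r$ at $p$.
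\end{definition}

Jensen \cite{Jensen} asked the following.

\begin{question}
Does some pointed Brill-Noether divisor span an extremal ray of $\overline{NE}^1(\Mbar_{g,1})$?
\end{question}

Rulla \cite{Rulla} had settled genus 2, and Jensen settled genera 3 and 4 by constructing birational contractions. We reprove Jensen's theorem in the form below. We write $BN^1_2 \subset \Mbar_{3,1}$ for the hyperelliptic divisor and $P \subset \Mbar_{4,1}$ for the Petri divisor, whose general point is a canonical curve on a quadric cone. The boundary divisors of curves with a separating node are $\Delta_1, \ldots, \Delta_{g-1}$.

\begin{theorem}
\label{Main}
There are birational contractions
\begin{align*}
\Mbar_{3,1} &\dashrightarrow \PP(2,2,3,3,4,4,5,6), \\
\Mbar_{4,1} &\dashrightarrow \PP(1,2,2,2,2,3,3,3,4,4,5)/\langle \sigma \rangle,
\end{align*}
where $\sigma$ is an involution. The first contracts the Weierstrass divisor $BN^1_{3,(0,3)}$, as well as $BN^1_2$, $\Delta_1$ and $\Delta_2$. The second contracts $BN^1_{3,(0,2)}$, as well as $P$, $\Delta_1$, $\Delta_2$ and $\Delta_3$.
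\end{theorem}

As in \cite{Jensen}, this has a consequence for the effective cone.

\begin{corollary}
\label{Face}
For $g = 3,4$, the divisors listed in Theorem \ref{Main} span a simplicial face of $\overline{NE}^1(\Mbar_{g,1})$. In particular, each of them spans an extremal ray.
\end{corollary}

Jensen's proof studies the GIT quotients of the universal plane quartic and the universal curve of bidegree $(3,3)$. It computes classes of Hessian divisors, determines the semistable points in a chamber and on a wall by the numerical criterion, and applies Thaddeus's description of the wall crossing. We use the same canonical curves, and like Jensen we map the nodal ones to $\Mbar_{g,1}$, but we need none of those steps. We restrict attention to equations of the shape
\begin{align*}
f &\equiv y + x^2 \pmod{x^4,\, x^2y,\, xy^2,\, y^3} && (g=3), \\
f &\equiv x + y \pmod{x^3,\, xy,\, y^3} && (g=4),
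\end{align*}
with the marked point at the origin. Comparing a few coefficients shows that two such pointed curves are projectively equivalent only by a rescaling of the variables, possibly combined in genus 4 with an exchange of $x$ and $y$. The rescaling has positive weights, so the quotient is projective. The leading terms of $f$ forbid the tangency that defines the pointed Brill-Noether divisor, and a dimension count then forces this divisor to be contracted. The argument does not recover Jensen's finer results on the GIT chambers and the wall crossing.

Normal forms of this kind are familiar from rationality problems, and the closest earlier work is that of Casnati and Fontanari \cite[\S 3.2, \S 4.3]{CF}. In genus 3 they fix the marked point and its tangent line. In genus 4, following Katsylo's method of sections, they remove two monomials from the equation of a plane quintic; after inverting $x$ and $y$, these are the monomials $x^2$ and $y^2$ removed above. Their conclusion is a birational equivalence. What we add is that, once the leading coefficients are fixed, the normal forms give a projective model that is controlled in codimension one. The use of $\CC^*$-actions with positive weights to compactify moduli of pointed curves goes back to Pinkham \cite{Pinkham}. With such an action, Polishchuk \cite{Polishchuk} constructs for every $g \geq 2$ a rational map collapsing the Weierstrass divisor, and shows that for $g=2$ it is a birational contraction to $\PP(2,3,4,5,6)$. Chen \cite[Theorem 4.3]{Chen} uses Teichm\"uller curves, rather than contractions, to prove that the Weierstrass divisor is extremal for $2 \leq g \leq 4$.

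Section 2 collects general facts about birational contractions. Section 3 shows that a normal form yields a contraction. Sections 4 and 5 check the two normal forms above. We work over $\CC$ throughout.

\section{Birational Contractions}

A birational map $\beta : M \dashrightarrow Q$ of normal projective varieties is defined at the general point of each prime divisor $E \subset M$. It \textbf{contracts} $E$ if the image of $E$ has codimension at least 2. It is a \textbf{birational contraction} if $\beta^{-1}$ contracts no divisor.

\begin{lemma}
\label{Inverse}
Let $M$ and $Q$ be normal projective varieties of the same dimension. Let $U \subseteq Q$ be an open set whose complement has codimension at least 2, and let $\iota : U \to M$ be an injective morphism. Then $\iota$ is birational, and its inverse $\beta : M \dashrightarrow Q$ is a birational contraction. It contracts every prime divisor that has a dense subset disjoint from $\iota(U)$.
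\end{lemma}

\begin{proof}
In characteristic zero, an injective morphism between varieties of the same dimension is birational. Every prime divisor of $Q$ meets $U$, so by injectivity none is contracted by $\iota$. The composition $\iota \circ \beta$ is the identity wherever it is defined. Hence a point outside $\iota(U)$ at which $\beta$ is defined must be sent to $Q \setminus U$. This proves the last claim.
\end{proof}

Our targets arise as follows. Let $\Gamma = \CC^* \times F$, with $F$ finite, act linearly on a vector space $V$, and suppose that the weights $w_1, \ldots, w_n$ of $\CC^*$ are positive. Then
$$ Q = (V \setminus \{0\})/\Gamma = \PP(w_1, \ldots, w_n)/F $$
is a normal projective variety of dimension $n-1$ with finite quotient singularities (see \cite{Dolgachev}). It is a geometric quotient: its points are the $\Gamma$-orbits, invariant open sets have open images, and invariant morphisms on such sets descend to those images. All orbits are one-dimensional, so invariant closed subsets keep their codimension in $Q$.

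The following standard result is not used in the proof of Theorem \ref{Main}.

\begin{theorem}[\cite{Rulla}]
Distinct prime divisors contracted by a birational contraction $M \dashrightarrow Q$ of normal $\mathbb{Q}$-factorial projective varieties span a simplicial face of $\overline{NE}^1(M)$.
\end{theorem}

The varieties in Theorem \ref{Main} have finite quotient singularities, so they are $\mathbb{Q}$-factorial, and the divisors listed there are well known to be irreducible. Corollary \ref{Face} therefore follows from Theorem \ref{Main}.

\section{Normal Forms}

We treat the two genera together. For $g=3$, let $Y = \PP^2$ and $\LL = \OO(4)$. For $g=4$, let $Y = \PP^1 \times \PP^1$, embedded in $\PP^3$ as a quadric, and $\LL = \OO(3,3)$. Put $Z = \vert \LL \vert$ and let $G$ be the full automorphism group of $Y$. The pair $(\dim Z, \dim G)$ is $(14,8)$ or $(15,6)$, so
\begin{equation}
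\label{Dim}
\dim Z - \dim G = 3g-3.
\end{equation}
Let $x,y$ be the standard affine coordinates on $Y$, with origin $o$. A section of $\LL$ is a polynomial $f = \sum a_{ij} x^i y^j$, with $i+j \leq 4$ if $g=3$ and $i,j \leq 3$ if $g=4$. We write $C_f \in Z$ for its divisor, including any components at infinity. We call a curve \textbf{nodal} if it is reduced with at worst nodes, so smooth curves count as nodal.

We begin with three classical facts.

\begin{lemma}
\label{Nodal}
With the notation above:
\begin{enumerate}
\item[(a)] The non-nodal curves form a closed subset of $Z$ of codimension at least 2.
\item[(b)] A nodal curve in $Z$ is stable of genus $g$ and has no separating node.
\item[(c)] Every isomorphism between nodal curves in $Z$ is induced by an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being nodal is an open condition. The curve $C_f$ has a singularity other than a node at $o$ exactly when
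$$ a_{00} = a_{10} = a_{01} = a_{11}^2 - 4a_{20}a_{02} = 0, $$
which is a condition of codimension 4. Since $G$ is transitive on $Y$, the same count holds at every point, and the point moves in two dimensions.

(b) A curve $C \in Z$ is ample, hence connected. By adjunction $\omega_C = \OO_C(1)$, which is very ample of degree $2g-2$. So a nodal $C$ is stable of genus $g$. By the residue theorem, a separating node would be a base point of $\omega_C$.

(c) Such a curve $C$ lies in no hyperplane and has $h^0(\omega_C) = g$, so $C \subset \PP^{g-1}$ is its canonical embedding. Isomorphisms are therefore induced by projective transformations. When $g=4$, any quadric other than $Y$ cuts $Y$ in bidegree $(2,2)$ and so cannot contain a curve of $Z$. Hence the transformation preserves $Y$.
\end{proof}

\begin{definition}
Let $\Gamma = \CC^* \times F$, with $F$ finite, be a subgroup of $G$ fixing $o$. An affine subspace $A = f_0 + V \subset H^0(Y,\LL)$ of dimension $3g-1$ is a \textbf{space of normal forms} for $\Gamma$ if:
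\begin{enumerate}
\item[(N1)] every $f \in A$ vanishes to order exactly 1 at $o$;
\item[(N2)] pullback by $\Gamma$ permutes the curves $C_f$, $f \in A$, through a linear action on $V$ in which $\CC^*$ has positive weights;
\item[(N3)] if $h \in G$ fixes $o$ and $h^{-1}(C_f) = C_{f'}$ for some $f,f' \in A$, then $h \in \Gamma$.
\end{enumerate}
\end{definition}

By (N1), the affine space $A$ does not contain $0$, so distinct elements of $A$ define distinct curves. We do not assume that the general pointed curve can be put in normal form; this will follow from the dimension of $A$.

\begin{proposition}
\label{Criterion}
A space of normal forms determines a birational contraction
$$ \beta : \Mbar_{g,1} \dashrightarrow Q = (V \setminus \{0\})/\Gamma . $$
It contracts $\Delta_1, \ldots, \Delta_{g-1}$, and every prime divisor whose general point is not isomorphic to any $(C_f,o)$ with $f \in A$.
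\end{proposition}

\begin{proof}
Let $B \subseteq A$ be the closed, $\Gamma$-invariant set of $f$ such that $C_f$ is not nodal. To bound its dimension, consider
$$ \Phi : G \times A \to Z, \qquad (h,f) \mapsto h(C_f). $$
On the fiber of $\Phi$ over a curve $C$, the point $h(o)$ lies on $C$. Once this point is fixed, (N3) confines $h$ to a single coset of the one-dimensional group $\Gamma$, and $h$ determines $f$. So every fiber of $\Phi$ has dimension at most 2. Since $\Phi(G \times B)$ consists of non-nodal curves, Lemma \ref{Nodal}(a) gives
$$ \dim G + \dim B \leq (\dim Z - 2) + 2. $$
By \eqref{Dim}, it follows that $\dim B \leq 3g-3 = \dim A - 2$.

Identify $A$ with $V$ by subtracting $f_0$, and let $U \subseteq Q$ be the image of $A \setminus (B \cup \{f_0\})$. Then $U$ is open, and its complement has codimension at least 2. By (N1) and Lemma \ref{Nodal}(b), the pairs $(C_f,o)$ form a family of stable pointed curves over $A \setminus B$. Its classifying map is $\Gamma$-invariant, so it induces a morphism $\iota : U \to \Mbar_{g,1}$.

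By Lemma \ref{Nodal}(c), an isomorphism between two members of this family comes from an element of $G$ fixing $o$. By (N3) this element lies in $\Gamma$, so $\iota$ is injective. Both $Q$ and $\Mbar_{g,1}$ have dimension $3g-2$, and $\iota(U)$ misses $\Delta_1, \ldots, \Delta_{g-1}$ by Lemma \ref{Nodal}(b). Lemma \ref{Inverse} completes the proof.
\end{proof}

\section{Contraction of $\overline{M}_{3,1}$}

We now prove the first half of Theorem \ref{Main}.

\begin{theorem}
There is a birational contraction
$$\Mbar_{3,1} \dashrightarrow \PP(2,2,3,3,4,4,5,6)$$
that contracts $BN^1_{3,(0,3)}$, $BN^1_2$, $\Delta_1$ and $\Delta_2$.
\end{theorem}

\begin{proof}
Let $A$ be the 8-dimensional affine space of quartics
\begin{align*}
f = y + x^2 &+ a_{21}x^2y + a_{40}x^4 + a_{12}xy^2 + a_{31}x^3y \\
&+ a_{03}y^3 + a_{22}x^2y^2 + a_{13}xy^3 + a_{04}y^4 .
\end{align*}
These are the quartics congruent to $f_0 = y+x^2$ modulo the ideal $I = (x^4, x^2y, xy^2, y^3)$, and (N1) is clear. Let $\Gamma = \CC^*$ act by $(x,y) \mapsto (tx,t^2y)$. Pullback replaces $f$ by $t^{-2}f(tx,t^2y)$, so $a_{ij}$ has weight $i+2j-2$. In the order displayed, the weights are $2,2,3,3,4,4,5,6$. This gives (N2).

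Let $h$ be as in (N3). It fixes $o$ and preserves the common tangent line $y=0$, so
$$ h(x,y) = \left( \frac{tx+ay}{\ell}, \frac{sy}{\ell} \right), \qquad \ell = 1+bx+cy, \quad st \neq 0. $$
The curve $h^{-1}(C_f)$ has equation $\ell^4 \cdot (f \circ h)$. The substitution $(x,y) \mapsto (tx+ay,sy)$ preserves $I$, so modulo $I$ this equation is
\begin{align*}
sy\ell^3 + (tx+ay)^2\ell^2 \equiv{}& sy + t^2x^2 + 2bt^2\,x^3 \\
&+ (3bs+2at)\,xy + (3cs+a^2)\,y^2 .
\end{align*}
The right side must be a scalar multiple of $y+x^2$. The coefficients of $x^3$, $xy$ and $y^2$ give in turn $b=0$, $a=0$ and $c=0$, and the first two terms give $s=t^2$. Thus $h \in \Gamma$, and Proposition \ref{Criterion} applies.

Suppose that $C_f$ is smooth. Being a plane quartic, it is not hyperelliptic. Since $f(x,0) = x^2 + a_{40}x^4$, its tangent line at $o$ has contact of order exactly 2. So $h^0(K-3o) = 0$, and $h^0(3o) = 1$ by Riemann-Roch. Hence no $g^1_3$ has vanishing orders $(0,3)$ at $o$. The general points of $BN^1_2$ and $BN^1_{3,(0,3)}$ are therefore not of the form $(C_f,o)$, and both divisors are contracted.
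\end{proof}

\section{Contraction of $\overline{M}_{4,1}$}

The second half of Theorem \ref{Main} is proved in the same way. The involution $\sigma$ is induced by exchanging the factors of $\PP^1 \times \PP^1$.

\begin{theorem}
There is a birational contraction
$$\Mbar_{4,1} \dashrightarrow \PP(1,2,2,2,2,3,3,3,4,4,5)/\langle \sigma \rangle$$
that contracts $BN^1_{3,(0,2)}$, $P$, $\Delta_1$, $\Delta_2$ and $\Delta_3$.
\end{theorem}

\begin{proof}
Let $A$ be the 11-dimensional affine space of equations
$$ f = x + y + a_{30}x^3 + a_{03}y^3 + \sum_{1 \leq i,j \leq 3} a_{ij}x^iy^j . $$
These are the sections congruent to $f_0 = x+y$ modulo the ideal $I = (x^3,xy,y^3)$, and again (N1) is clear. Let $\Gamma = \CC^* \times \langle \sigma \rangle$, where $\CC^*$ acts by $(x,y) \mapsto (tx,ty)$ and $\sigma(x,y) = (y,x)$. Pullback by $\sigma$ exchanges $a_{ij}$ and $a_{ji}$. Pullback by $t \in \CC^*$ replaces $f$ by $t^{-1}f(tx,ty)$, so $a_{ij}$ has weight $i+j-1$. These are the weights in the statement, and (N2) holds.

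Let $h$ be as in (N3). Composing with $\sigma$ if necessary, we may assume that $h$ does not exchange the factors. Then
$$ h(x,y) = \left( \frac{tx}{1+ax}, \frac{sy}{1+by} \right), \qquad st \neq 0. $$
The curve $h^{-1}(C_f)$ has equation $(1+ax)^3(1+by)^3 \cdot (f \circ h)$. Each monomial of $f$ is replaced by a multiple of itself, so modulo $I$ this equation is
$$ tx(1+ax)^2 + sy(1+by)^2 \equiv tx + sy + 2at\,x^2 + 2bs\,y^2 . $$
The right side must be a scalar multiple of $x+y$, so $a=b=0$ and $s=t$. Thus $h \in \Gamma$, and Proposition \ref{Criterion} applies.

Suppose that $C_f$ is smooth. It is a canonical curve, and the only quadric containing it is the smooth quadric $Y$. So the general point of $P$ is not of the form $(C_f,o)$, and $P$ is contracted.

Finally, suppose that a $g^1_3$ on a smooth $C_f$ has vanishing orders $(0,2)$ at $o$. It then contains a divisor $D = 2o+q$. Riemann-Roch gives $h^0(K-D) = h^0(D) \geq 2$, so the scheme $D$ lies on a line in $\PP^3$. This line is tangent to $C_f$ at $o$, and it lies on the quadric $Y$ because it shares a subscheme of length 3 with $Y$. But the lines on $Y$ through $o$ are $x=0$ and $y=0$, and neither is tangent to $C_f$ there, since $f$ has linear term $x+y$. So no such $g^1_3$ exists, and $BN^1_{3,(0,2)}$ is contracted.
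\end{proof}

\begin{thebibliography}{Rul01}

\bibitem[CF07]{CF}
G. Casnati and C. Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. London Math. Soc. (2) \textbf{75} (2007); arXiv:math/0504249.

\bibitem[Che13]{Chen}
D. Chen, \emph{Strata of abelian differentials and the Teichm\"uller dynamics}, J. Mod. Dyn. \textbf{7} (2013); arXiv:1211.5702.

\bibitem[Dol82]{Dolgachev}
I. Dolgachev, \emph{Weighted projective varieties}, in Group Actions and Vector Fields, Lecture Notes in Math. 956, Springer, 1982.

\bibitem[EH87]{EH}
D. Eisenbud and J. Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq 23$}, Invent. Math. \textbf{90} (1987).

\bibitem[FP05]{FP}
G. Farkas and M. Popa, \emph{Effective divisors on $\overline{\mathcal{M}}_g$, curves on K3 surfaces, and the slope conjecture}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[HM82]{HM}
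J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982).

\bibitem[Jen13]{Jensen}
D. Jensen, \emph{Birational contractions of $\overline{M}_{3,1}$ and $\overline{M}_{4,1}$}, Trans. Amer. Math. Soc. \textbf{365} (2013); arXiv:1010.3377.

\bibitem[Log03]{Logan}
A. Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003).

\bibitem[Pin74]{Pinkham}
H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Pol16]{Polishchuk}
A. Polishchuk, \emph{Contracting the Weierstrass locus to a point}, arXiv:1611.04243.

\bibitem[Rul01]{Rulla}
W. Rulla, \emph{The birational geometry of $\overline{M}_3$ and $\overline{M}_{2,1}$}, Ph.D. thesis, University of Texas at Austin, 2001.

\end{thebibliography}

\end{document}
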